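\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{subcounter}[subsection]{$\!\!$}
\newenvironment{lem}{\begin{subcounter} {\bf Lemma.}}{\end{subcounter}}
\newenvironment{prop}{\begin{subcounter} {\bf Proposition.}}{\end{subcounter}}
\newenvironment{cor}{\begin{subcounter} {\bf Corollary.}}{\end{subcounter}}
\newenvironment{para}[1]{\begin{subcounter} {\bf #1.}\rm}{\end{subcounter}}
\newenvironment{proof}{{\flushleft \bf Proof~:}}{\hfill $\square$ \vspace{4mm}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
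\DeclareMathOperator{\id}{id}

\newcommand\bA{\mathbb{A}}
\newcommand\GG{\mathbb{G}}
\newcommand\LL{\mathbb{L}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\begin{center}
{\bf \Large Finiteness of fixed point stacks\\[1mm]
under groups of multiplicative type}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{14.5cm}
{\small {\bf Abstract.} Let a group $G$ of multiplicative type act on a
quasi-compact algebraic stack $X$ with separated, finitely presented
diagonal. The fixed point stack $X^G$ need not be quasi-compact. We show that
it is always formally \'etale over a quasi-compact, locally finitely
presented $X$-space. When $X^G$ is algebraic, for instance when $X$ has affine
stabilizers, it is glued from copies of finitely many open substacks of
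$X^{G[n]}$, for a single integer $n$. If moreover $X$ is noetherian, the
irreducible components and the quasi-compact connected components of $X^G$
fall into finitely many isomorphism classes.}
\end{minipage}
\end{center}

\bigskip

Let $S$ be a quasi-separated scheme and $G$ a finitely presented $S$-group of
multiplicative type acting on an algebraic stack $X$. The main theorem of
Romagny's note \cite{Ro21} says that if the diagonal of $X$ is affine and
finitely presented, then $X^G\to X$ is representable by schemes, separated
and locally of finite presentation. The word ``locally'' cannot be removed,
so the theorem puts no bound on the geometry of $X^G$. Examples suggest that
there is one. For the trivial action of $\GG_m$ on $B\GL_r$, the fixed point
stack is an infinite sum of stacks $BL$, but the Levi subgroups $L$ form
finitely many conjugacy classes, and the sum is \'etale over the finite sum
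of the classifying stacks of their normalizers.

We prove that this kind of finiteness is general. We write $G[n]$ for the
kernel of $n:G\to G$, and we call {\em $X$-space} a stack which is
representable by algebraic spaces over $X$.

\begin{theorem} \label{th-1}
Let $X$ be a quasi-compact algebraic $S$-stack with separated, finitely
presented diagonal, acted on by a finitely presented $S$-group $G$ of
multiplicative type.

\smallskip
\noindent {\rm (1)} There is a factorization $X^G\to Y\to X$ where $X^G\to Y$
is formally \'etale and $Y$ is a quasi-compact $X$-space, locally of finite
presentation. If $X$ is noetherian, $Y\to X$ is of finite presentation.

\smallskip
\noindent {\rm (2)} If $X$ has affine stabilizers, then $X^G$ is algebraic.

\smallskip
\noindent {\rm (3)} Assume that $X^G$ is algebraic. Then it is a separated
$X$-space, \'etale over $Y$. There exist an integer $n\ge 1$ and finitely many
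quasi-compact open substacks of $X^{G[n]}$ such that $X^G$ is covered by open
substacks, each of which is $X$-isomorphic to one of them.

\smallskip
\noindent {\rm (4)} Assume that $X^G$ is algebraic and $X$ is noetherian. Then
the reduced irreducible components of $X^G$ are quasi-compact and fall into
finitely many $X$-isomorphism classes. The quasi-compact connected components
of $X^G$ also fall into finitely many $X$-isomorphism classes.
\end{theorem}

The morphism $X^{G[n]}\to X$ is of finite presentation, and it is affine if
the diagonal of $X$ is. Thus (3) is a uniform version of the theorem of
\cite{Ro21}: one affine, finitely presented $X$-stack contains all the
Zariski local models of $X^G$. As in \cite{Ro21}, the result is a special case
of a statement on homomorphisms to a group which need not be flat.

\begin{theorem} \label{th-2}
Let $X$ be a quasi-compact, quasi-separated algebraic stack and $H$ a
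separated, finitely presented group $X$-space. Let $G,G'$ be finitely
presented $X$-groups of multiplicative type, and $\pi:H\to G'$, $u:G\to G'$
homomorphisms. Put
\[
F=\{f\in\Hom(G,H);\ \pi f=u\},\qquad
F_n=\{f\in\Hom(G[n],H);\ \pi f=u_{|G[n]}\}.
\]
Then statements {\rm (1)} to {\rm (4)} of Theorem~\ref{th-1} hold with $F$,
$F_n$ and the fibres of $H$ in place of $X^G$, $X^{G[n]}$ and the stabilizers.
In particular, taking $G'=1$, they hold for $\Hom(G,H)$.
\end{theorem}

We mention two consequences, with $X$ and $G$ as in Theorem~\ref{th-1}.

\begin{corollary} \label{cor-smooth}
Assume that $S$ is normal and noetherian and that $X$ is smooth over $S$, with
affine stabilizers. Then all connected components of $X^G$ are of finite
presentation over $X$, and they fall into finitely many $X$-isomorphism
classes. They are affine over $X$ if $X$ has affine diagonal.
\end{corollary}

\begin{corollary} \label{cor-qc}
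Assume that $X^G$ is algebraic and that the fibres of $G$ have positive
dimension. The following are equivalent: {\rm (a)} $X^G\to X$ is of finite
presentation; {\rm (b)} the restriction $X^G\to X^{G[n]}$ is an open immersion
for some $n$; {\rm (c)} no geometric stabilizer of $X^G$ contains $\GG_m$.
\end{corollary}

Let us compare this with earlier work. Algebraicity has been extended well
beyond \cite{Ro21}, see \cite{HLP14}, \cite{Ro22} and \cite{AHR19}. In
particular item (2) follows from \cite{AHR19}, \S~6 when $X$ is locally of
finite presentation over $S$. We include a short direct proof, and our
contribution lies in (1), (3) and (4). The structure of the components is
known for graded points of quotient stacks (\cite{HL14}, Th.~1.4.8), and for
$\Hom(G,H)$ when $H$ is linear (\cite{SGA3}, Exp.~XI, Rem.~4.6) or smooth and
affine over a normal base (\cite{Co23}, Th.~1.3). The closest result is the
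finiteness theorem of Bu, Halpern-Leistner, Ib\'a\~nez N\'u\~nez and Kinjo
(\cite{BHIK25}, Th.~6.2.3, with their constancy theorem). It concerns the
trivial action of split tori on a stack of finite type with affine
stabilizers. It gives finitely many classes of connected components under the
hypothesis that $X$ has {\em quasi-compact graded points}, which means that
all these components are quasi-compact. Theorem~\ref{th-1} needs no such
hypothesis and applies to all actions. Corollary~\ref{cor-smooth} shows that
the hypothesis is automatic for smooth stacks over a normal base.

One would like $Y$ to be affine over $X$, and all connected components to fall
into finitely many classes. Both statements are false, even for stacks of
finite type over a field with affine diagonal, and $Y$ cannot even be taken
separated over $X$. Item (1) also fails for $G=\SL_2$. These examples are in
Section~\ref{sec:examples}. Finally, ``formally'' is needed in (1), since
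formal homomorphisms from $\GG_m$ to a degenerating elliptic curve need not
algebraize (\cite{SGA3}, Exp.~IX, Rem.~7.4).

The idea of comparing a torus with its finite subgroups comes from
\cite{SGA3}, Exp.~XI and \cite{Ro21}. The idea that fixed points only change
along finitely many hyperplanes of cocharacters is central in \cite{BHIK25}.
For a non-flat group $H$ there is no evident representation whose weights
provide these hyperplanes. We find them by showing that the obstruction to
deforming a torus in $H$ is a rational function satisfying an equation
$o(t^2)=\gamma(t)o(t)$. The usual degree count for equations of Mahler type
then bounds it. The space $Y$ is a quotient of the spaces $\Hom(D,H)$, with
$D$ finite, by an \'etale equivalence relation. It plays the role of the scheme
of critical subtori of a reductive group (\cite{SGA3}, Exp.~XXVI).

\tableofcontents

\section{From fixed points to homomorphisms} \label{sec:fixed}

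We deduce Theorem~\ref{th-1} from Theorem~\ref{th-2} using the group $K$ of
\cite{Ro21}, \S~1. Its fibre at an object $x$ of $X$ parametrizes pairs formed
by $g\in G$ and an isomorphism $x\to g^{-1}x$. The projection $\pi:K\to G_X$ is
a base change of the diagonal of $X$, so $K$ is a separated, finitely
presented group $X$-space. The kernel of $\pi$ at $x$ is $\Aut(x)$, so $K$ has
affine fibres if $X$ has affine stabilizers. By {\em loc.\ cit.}, $X^G$ is the
functor over $X$ of homomorphic sections of $\pi$, and likewise $X^{G[n]}$ is
the functor of homomorphic sections over $G[n]$. The stabilizer of a point
$(x,f)$ of $X^G$ is the centralizer of $f$ in $\Aut(x)$. Since $X$ is
quasi-separated, Theorem~\ref{th-2} applies with $H=K$, $G'=G$ and $u=\id$.

\section{Finiteness of the functor of homomorphisms: reductions}

\begin{para}{Standard facts} \label{facts}
Diagonalizable groups are of finite type and are viewed over any base. Their
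subgroups over a field correspond to quotients of the character group, so it
makes sense to compare subgroups over different fields. Let $D$ be
diagonalizable and $H$ a separated, finitely presented group space over an
affine scheme, with conormal module $\omega_H$ along the unit.

\smallskip
(a) The functor $\Hom(D,H)$ is an fpqc sheaf (\cite{SP}, Tag~0APL) and commutes
with filtered colimits of rings. Since $\cO(D)$ is a free module and $H$ is
separated, equality and commutation of two homomorphisms are closed
conditions, and the centralizer $Z(f)$ of $f:D\to H$ is a closed, finitely
presented subgroup.

\smallskip
(b) If $D$ is finite, $\Hom(D,H)$ is closed in a Weil restriction along a finite
locally free morphism. Hence it is a separated, finitely presented algebraic
space, affine if $H$ is (\cite{Ry11}, \S~3).

\smallskip
(c) A closed subscheme of a torus $T$ containing all the $T[n]$ is equal to $T$
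(the Density Theorem, \cite{SGA3}, Exp.~IX, 4.7). For $\lambda:T\to H$ we write
$\lambda_n=\lambda_{|T[n]}$.

\smallskip
(d) Let $A'\to A$ be a surjection with square-zero kernel $J$ and $f:D_A\to H_A$
a homomorphism. Then $L=\Hom_A(\omega_H\otimes A,J)$ is a $D$-module by
conjugation. For $U$ affine and flat over $A'$, the kernel of $H(U)\to H(U_A)$
is $L\otimes_A\cO(U_A)$, and $H^i(D,L)=0$ for $i>0$. Therefore, if $f$ extends
to $A'$ as a morphism of spaces then it extends as a homomorphism, and these
{\em lifts} form a torsor under $Z^1(D,L)=L/L^D$ (\cite{SGA3}, Exp.~III, 2.1 and
Exp.~I, 5.3.3). No flatness of $H$ is involved.
\end{para}

\begin{lem} \label{rigidity}
Let $H$ be as above, over an affine scheme $B$.

\noindent {\rm (1)} For a homomorphism $f:D\to H$, the condition that $f$ be
trivial is representable by an open and closed subscheme of $B$. The subgroup
$\ker f_b\subset D$ is locally constant in $b$.

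\noindent {\rm (2)} For homomorphisms $D_1\to H$ and $D_2\to H$ from
diagonalizable groups, the fibres of $D_1\times_HD_2$ form a finite set of
subgroups of $D_1\times D_2$.
\end{lem}

\begin{proof}
We may assume that $B$ is noetherian. In (1), the condition is defined by an
ideal $I$. If $f_b$ is trivial, then by \ref{facts}(d) $f$ is trivial over all
artinian quotients of $\cO_{B,b}$, so $I_b=0$. This gives the first claim, and
we get the second by applying it to the subgroups of $D$. In (2), if $B$ is
integral then the closed subgroup $D_1\times_HD_2$ agrees with a constant
subgroup at the generic point, hence over a dense open. We conclude by
noetherian induction.
\end{proof}

\begin{para}{Reduction to tori}
In Theorem~\ref{th-2} we may assume that the type of $G$ is constant. Let
$e\ge 1$ kill the torsion of its character group and let $T=eG$ be its maximal
torus. Then $G$ is the quotient of $T\times G[e]$ by $T[e]$. Let $\nu:G[e]\to H$
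be the universal homomorphism over $F_e$, which is a separated, finitely
presented $X$-space. A point of $F$ is the same as a point of $F_e$ together
with a homomorphism $\lambda:T\to Z(\nu)$ such that $\pi\lambda=u_{|T}$ and
$\lambda_e=\nu_{|T[e]}$. For $e\mid n$ the same description holds for $F_n$,
with $T[n]$ in place of $T$. So we may replace $X$ by $F_e$ and $H$ by $Z(\nu)$.
\end{para}

\begin{para}{Summary of the setting} \label{summary}
From now on the data are:
\begin{itemize}
\item a quasi-compact, quasi-separated algebraic stack $X$,
\item a separated, finitely presented group $X$-space $H$ and an $X$-torus $T$
of constant rank,
\item homomorphisms $\pi:H\to G'$ and $u:T\to G'$, and a central homomorphism
$\nu:T[e]\to H$.
\end{itemize}
We have $F=\{\lambda\in\Hom(T,H);\ \pi\lambda=u,\ \lambda_e=\nu\}$, and
similarly for $F_n$ when $e\mid n$. By Lemma~\ref{rigidity}, $F$ is open and
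closed in $\Hom(T,H)$. It is {\em stable under affine combinations}: if
$\lambda^{(0)},\dots,\lambda^{(r)}$ are commuting points of $F$ and $a_i$ are
integers with sum $1$, then $\prod(\lambda^{(i)})^{a_i}$ is in $F$.
\end{para}

\section{Restriction along generic homomorphisms} \label{sec:generic}

In this section $X=\Spec(R)$ is affine and $E=\GG_m^d$ is a split torus with
coordinates $t=(t_1,\dots,t_d)$.

\begin{para}{Generic homomorphisms}
Let $\Phi$ be a finite set of nontrivial characters of $E$. A homomorphism of
diagonalizable groups $\alpha:D\to E$ is {\em $\Phi$-generic} if for all
$\chi\in\Phi$ the order of $\chi\alpha$ is infinite or has at least two prime
divisors. Then $\chi\alpha$ is nontrivial on $D(k)$ for every algebraically
closed field $k$. If $D$ is a torus, $\alpha$ is $\Phi$-generic unless it
factors through the maximal torus of one of the $\ker\chi$, and if it is
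$\Phi$-generic then so is $\alpha_{|D[n]}$ for all sufficiently divisible $n$.
\end{para}

\begin{prop} \label{key}
Let $B$ be an affine $X$-scheme and $\tau\in\Hom(E,H)(B)$. There is a finite set
$\Phi$ of nontrivial characters of $E$ with the following property. Let
$\alpha:D\to E$ be $\Phi$-generic, let $A'\to A$ be a surjection of $R$-algebras
with nilpotent kernel $J$, and let $f\in\Hom(E,H)(A)$ be a pullback of $\tau$
modulo some nilpotent ideal. Then $f'\mapsto f'\alpha$ is a bijection from the
lifts of $f$ over $A'$ to the lifts of $f\alpha$ over $A'$.
\end{prop}

We say that $\Phi$ {\em controls} $\tau$. Any larger set controls $\tau$ too, and
$\Phi$ controls all pullbacks and all infinitesimal lifts of $\tau$. The proof
occupies \ref{first-step} to \ref{last-step}.

\begin{para}{Obstruction classes} \label{first-step}
By limit arguments we may assume that $R$, $B$ and $A'$ are of finite type over
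$\ZZ$, and by induction that $J^2=0$. We first put in $\Phi$ the nontrivial
weights of $E$ on the finite module $\omega_H\otimes\cO_B$, and their inverses.
By Nakayama's lemma $\Phi$ contains the nontrivial weights of $f$ on
$\omega_H\otimes A$, so $L^E=L^D$ in \ref{facts}(d). It remains to enlarge
$\Phi$ so that:
\begin{center}
$(*)$\quad {\em if $f\alpha$ lifts, then $f$ extends to a morphism of spaces
$E_{A'}\to H$.}
\end{center}
Let $\LL$ be the cotangent complex of $H/X$. For $U$ flat over $A'$, the
obstruction to extending a morphism $z:U_A\to H$ to $U$ is the composite
\[
o(z):\ Lz^*\LL\longrightarrow \LL_{U_A/X}\longrightarrow
(J\otimes_A\cO_{U_A})[1]
\]
(\cite{Il71}, III.2.2.4). From this formula, $o(z)$ is compatible with change
of $U$, with change of the extension $A'\to A$, and with composition by
$X$-morphisms $H\to H$.
\end{para}

\begin{para}{The functional equation}
Here we prove $(*)$ when $A'$ is artinian local, with residue field $k$, and
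$J\simeq k$. Then $f_k=\tau_b$ for some $b\in B(k)$. By noetherian induction we
may assume that $B$ is integral, and it is enough to find a set $\Phi$ that
works for all $b$ in a dense open of $B$.

The complex $\cK=L\tau^*\LL$ on $E_B$ has coherent cohomology, in degrees
$\le 0$. Choose a nonzero polynomial $h\in\cO(B)[t]$ such that $H^0(\cK)$ and
$H^{-1}(\cK)$ are free on $V=\{h\ne0\}\subset E_B$, and choose a basis of
$H^{-1}(\cK)_{|V}$, with $q$ elements. For every affine scheme $U$ and morphism
$v:U\to V$ we then have
\[
\Ext^1(Lv^*\cK,\cO_U)=\Hom(v^*H^{-1}(\cK),\cO_U)=\cO(U)^q.
\]
Let $\sigma:H\to H$ and $[2]:E\to E$ be the squaring maps. Since
$\sigma\tau=\tau[2]$, the map $L\sigma^*\LL\to\LL$ induces $[2]^*\cK\to\cK$. Over
$V\cap[2]^{-1}V$, the transpose of the induced map on $H^{-1}$ is a matrix
$\Gamma/g$, where $\Gamma$ has entries in $\cO(B)[t]$ and $g$ is a power of
$t_1\cdots t_d\,h(t)h(t^2)$. Let $c$ bound the total degrees of $h$, $g$ and
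the entries of $\Gamma$. We shrink $B$ so that a coefficient of $h$ is
invertible, and we add to $\Phi$ all nontrivial characters with exponents in
$[-2c,2c]^d$. None of these choices depends on $b$, $A'$ or $f$.

Let $V_{A'}\subset E_{A'}$ be the open subscheme with closed fibre $V_b$, and
let $o=(o_1,\dots,o_q)\in\cO(V_b)^q$ be the obstruction to extending $f$ over
$V_{A'}$. As $f$ is a homomorphism we have $f[2]=\sigma f$. Computing the
obstruction on both sides gives
\[
g_b(t)\,o(t^2)=\Gamma_b(t)\,o(t)\quad\mbox{in } k(t)^q.
\]
Write $o_i=p_i/p_0$ where $p_0,\dots,p_q\in k[t]$ have no common factor, and let
$\delta$ be the largest of their degrees. The polynomials $p_i(t^2)$ have no
common factor either, because $t\mapsto t^2$ is a finite endomorphism of
$\bA^d_k$. By the equation, the nonzero tuple
$(g_bp_0,\Gamma_b\cdot(p_1,\dots,p_q))$ is proportional to
$(p_0(t^2),\dots,p_q(t^2))$, hence is a polynomial multiple of it. Thus
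$2\delta\le c+\delta$, that is,
\[
\delta\le c.
\]

Assume that $f\alpha$ lifts. Then $\alpha^*o=0$ on $\alpha^{-1}(V_b)$, so for
$i\ge1$ the polynomial $h_bp_i$ vanishes on $\alpha(D(\bar k))$. Its degree is
at most $2c$, and the monomials of degree at most $2c$ induce pairwise distinct
characters of $D(\bar k)$. By independence of characters $h_bp_i=0$. So $o=0$
and $f$ extends over $V_{A'}$.

The multiplication $\mu:V_{A'}\times_{A'} V_{A'}\to E_{A'}$ is faithfully flat,
and $f\mu$ extends, since it is the product of two copies of $f$. The group
containing $o(f)$ commutes with flat base change of affine schemes. Hence
$o(f)=0$, which proves $(*)$ in this case.
\end{para}

\begin{para}{General thickenings} \label{last-step}
By induction on the length, the proposition now holds whenever $A'$ is artinian
local. In general, represent $Lf^*\LL$ by a complex $\cdots\to P_1\to P_0$ of
finite free $\cO(E_A)$-modules, and let $Q$ be the cokernel of
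$P_0^\vee\to P_1^\vee$. Then $o(f)$ lies in a submodule of $Q\otimes_AJ$. Assume
that $f\alpha$ lifts, and let $m\subset A'$ be a maximal ideal. By the artinian
case, $o(f)$ vanishes in $Q\otimes_A(J/(J\cap m^r))$ for all $r$. By the
Artin--Rees lemma and Krull's theorem, the germ of $o(f)$ vanishes at each
point of $E_A$ above $m$. Every closed point of $E_A$ lies above such an $m$,
so $o(f)=0$. This proves Proposition~\ref{key}. \hfill $\square$
\end{para}

\begin{cor} \label{etale}
Assume that $\Phi$ controls $\tau$. Let $\beta:D'\to D$ and $\alpha:D\to E$ be
such that $D,D'$ are finite and $\alpha\beta$ is $\Phi$-generic. Then
$\beta^*:\Hom(D,H)\to\Hom(D',H)$ is \'etale along $\tau\alpha$.
\end{cor}

\begin{proof}
The map $\alpha$ is $\Phi$-generic too. Hence at each point $b$, the
infinitesimal deformations of $\tau_b\alpha$ and of $\tau_b\alpha\beta$ are both
identified with those of $\tau_b$. When $X$ and $B$ are of finite type over
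$\ZZ$, we conclude by the infinitesimal criterion at the closed points of $B$.
The general case follows by base change, provided $\Phi$ controls a model of
$\tau$ of finite type over $\ZZ$. The sets constructed above do so, and from now
on we include this requirement in the word ``controls''.
\end{proof}

\section{An \'etale quotient of the spaces of homomorphisms}

We construct $Y$. Until \ref{conclusion-1}, the base $X$ is still affine.

\begin{para}{The space $W$ and the relation $\cR$} \label{WR}
Let $D$ be a finite diagonalizable group. Consider the set of points $\varphi$
of $\Hom(D,H)$ such that $\varphi$ factors through the identity component
$Z(\varphi)^0$ of its centralizer. This set is constructible: over an integral
noetherian base, the identity component of the generic fibre of $Z(\varphi)$
spreads out, over a dense open, to an open and closed subgroup with
geometrically connected fibres. Let $W_D$ be the interior of this set, and
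$W=\coprod_DW_D$, where $D$ runs through the finite diagonalizable subgroups of
all the $\GG_m^r$.

Commuting pairs form a closed subspace $C\subset W\times_XW$, which is open in
$\coprod\Hom(D\times D',H)$. We let $\cR\subset C$ be the open subspace where
both projections to $W$ are \'etale. The fibre of the first projection over
$\varphi$ is open in $\coprod\Hom(D',Z(\varphi))$. So by \ref{facts}(d):
\begin{center}
$(**)$\quad {\em the first projection is unramified at $(\varphi,\varphi')$ if
and only if $\Lie Z(\varphi)\subset\Lie Z(\varphi')$.}
\end{center}
For $\beta:D'\to D$, the first projection is therefore unramified along its
section $\varphi\mapsto(\varphi,\varphi\beta)$, and this section is an open
immersion. It follows that $(\varphi,\varphi\beta)\in\cR$ whenever $\varphi$ and
$\varphi\beta$ lie in $W$ and $\beta^*$ is \'etale at $\varphi$.
\end{para}

\begin{lem}
The space $\cR$ is an \'etale equivalence relation on $W$.
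\end{lem}

\begin{proof}
Symmetry is clear, and reflexivity is the case $\beta=\id$ above. Let
$(\varphi,\varphi')$ be a point of $\cR$ with values in a scheme. The section
$\varphi$ of $\Hom(D,Z(\varphi'))$ lies in the \'etale locus, so it is an open
immersion. Its stabilizer for the conjugation action, which is
$Z(\varphi)\cap Z(\varphi')$, is thus open in $Z(\varphi')$. By symmetry it is
open in $Z(\varphi)$. In particular $Z(\varphi)^0=Z(\varphi')^0$ in each fibre.

Let $(\varphi,\varphi',\varphi'')$ be the universal triple on
$P=\cR\times_W\cR$. The map $\varphi''$ factors through $Z(\varphi')$, and in
each fibre it lands in $Z(\varphi'')^0=Z(\varphi')^0$. Hence it factors through
the open subgroup $Z(\varphi)\cap Z(\varphi')$. So $(\varphi,\varphi'')$ defines
a morphism $P\to C$. By $(**)$ both projections $C\to W$ are unramified along
its image, and both composites $P\to W$ are \'etale. Therefore $P\to C$ is
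\'etale, and both projections are \'etale along its image.
\end{proof}

We obtain an algebraic space $Y'=W/\cR$, locally of finite presentation over
$X$, with an \'etale map $W\to Y'$ (\cite{SP}, Tag~04S6). Its diagonal is an
immersion.

\begin{lem} \label{in-R}
Let $\tau\in\Hom(E,H)(B)$ be controlled by $\Phi$, and let $\alpha:D\to E$,
$\alpha':D'\to E$ be $\Phi$-generic with $D,D'$ finite. Then
$(\tau\alpha,\tau\alpha')\in\cR(B)$.
\end{lem}

\begin{proof}
The preimages of $W$ and $\cR$ under a base change are contained in the
corresponding spaces for the new base. So we may assume that $X$ and $B$ are of
finite type over $\ZZ$. The two projections are \'etale at
$(\tau\alpha,\tau\alpha')$ by Corollary~\ref{etale} applied to
$D\times D'\to E$. It remains to show that $\tau\alpha$ lies in $W_D$.

Let $O$ be the strict henselization of $\Hom(D,H)$ at a point $\tau_b\alpha$ and
let $\varphi$ be the universal homomorphism over $O$. By constructibility, it is
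enough to show that $\varphi_y$ factors through $Z(\varphi_y)^0$ for each
geometric point $y$ of $\Spec(O)$. Let $r$ be the order of $\pi_0(Z(\varphi_y))$
and $s$ the order of $D$. Then $\alpha$ factors through $E[s]$. By
Corollary~\ref{etale}, the map $\Hom(E[rs],H)\to\Hom(D,H)$ is \'etale at
$(\tau_b)_{rs}$, so $\varphi=\psi\alpha$ for some $\psi:E[rs]\to H$ over $O$. Now
$\psi_y$ factors through $Z(\varphi_y)$, and the subgroup $E[s]=rE[rs]$ maps
trivially to $\pi_0(Z(\varphi_y))$.
\end{proof}

Thus the class of $\tau\alpha$ in $Y'(B)$ is independent of $\Phi$ and $\alpha$.
We denote it by $\theta(\tau)$. It is the class of $\tau_n$ for all sufficiently
divisible $n$, and this defines a morphism $\theta:\Hom(E,H)\to Y'$.

\begin{prop} \label{theta}
{\rm (1)} The morphism $\theta$ is formally \'etale.

\noindent {\rm (2)} If $\Phi$ controls $\tau$ and $\alpha:E'\to E$ is a
$\Phi$-generic map of split tori, for instance a surjection, then
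$\theta(\tau\alpha)=\theta(\tau)$.

\noindent {\rm (3)} If $\tau:E\to H$ and $\tau':E'\to H$ satisfy
$\theta(\tau)=\theta(\tau')$, then they commute, and their product
$\rho:E\times E'\to H$ satisfies $\theta(\rho)=\theta(\tau)$.
\end{prop}

\begin{proof}
Take $n$ sufficiently divisible. The infinitesimal lifts of $\tau$ correspond to
those of $\tau_n$ by Proposition~\ref{key}, and these correspond to the lifts of
$\theta(\tau)$ because $W\to Y'$ is \'etale. This gives (1). In (2) both sides
are the class of $\tau\alpha_{|E'[n]}$. In (3) we have
$(\tau_n,\tau'_n)\in\cR$ for all sufficiently divisible $n$, so $\tau$ and
$\tau'$ commute by density. Moreover the restriction from $(E\times E')[n]$ to
$E[n]$ is \'etale at $\rho_n$, so $(\rho_n,\tau_n)\in\cR$ by \ref{WR}.
\end{proof}

\begin{lem} \label{families}
There are finitely many triples $(B,E,\tau)$, where $B$ is an affine
$X$-scheme, $E$ is a split torus and $\tau:E_B\to H_B$ is a homomorphism with
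trivial kernel on all fibres, with the following property. Over a geometric
point of $X$, each homomorphism from a split torus $E'$ to $H$ has the form
$\tau_b\alpha$, with $b$ a point of one of the $B$ and $\alpha\in\Hom(E',E)$.
\end{lem}

\begin{proof}
We may assume that $X$ is noetherian. By noetherian induction we may assume that
it is integral, and we may replace it by any dominant $X$-scheme of finite type.
In the geometric generic fibre of $H$, let $P=U\rtimes E$ be a Borel subgroup of
the largest smooth connected affine subgroup. By Chevalley's theorem the
quotient $H/P$ is proper. After spreading out, $P$ is a smooth closed subgroup
of $H$ with connected solvable affine fibres, $E$ is a split maximal torus of
$P$, and $H/P$ is proper over $X$. By Borel's fixed point theorem, each torus in
a geometric fibre of $H$ can be conjugated into $P$, and then into $E$. We take
for $B$ an affine \'etale cover of $H$, and for $\tau$ the conjugate of the
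inclusion of $E$ by the tautological element of $H(B)$.
\end{proof}

\begin{para}{Proof of item (1) of Theorem~\ref{th-2}} \label{conclusion-1}
For each triple $(B,E,\tau)$, the elements $\theta(\tau\alpha)$, where $\alpha$
runs through all maps from split tori to $E$, form a finite subset of $Y'(B)$.
Indeed the $\Phi$-generic $\alpha$ all give $\theta(\tau)$, the others factor
through finitely many proper subtori, and we use induction on $\dim E$. By
Lemma~\ref{families}, the images of all the morphisms $\theta$ thus lie in one
quasi-compact subset of $|Y'|$.

We return to the setting of \ref{summary}. Interiors and \'etale loci commute
with smooth base change. Hence $W$, $\cR$ and $Y'$ descend to $X$-spaces. By
Proposition~\ref{theta}(2), $\theta$ is invariant under automorphisms of the
torus, so it descends to a formally \'etale morphism $\Hom(T,H)\to Y'$ even if
$T$ is not split. Let $Y\subset Y'$ be a quasi-compact open containing the
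images of all the $\theta$. Then $F\to Y$ is formally \'etale, and $Y\to X$ is
quasi-compact and locally of finite presentation. If $X$ is noetherian, the
diagonal of $Y\to X$ is an immersion of locally noetherian stacks, hence is
quasi-compact. \hfill $\square$
\end{para}

\section{Algebraicity when the fibres are affine}

We prove item (2) of Theorem~\ref{th-2}. It is enough to show that
$M=\Hom(T,H)$ is an algebraic space when $X$ is affine and $T$ is split. By
Chevalley's theorem, having an affine fibre is a constructible condition on the
base. So we may assume that $X$ is of finite type over $\ZZ$.

Let $M_n=\Hom(T[n],H)$ and $M_\infty=\lim M_n$. By density and
Proposition~\ref{key}, the map $M\to M_\infty$ is a formally \'etale monomorphism
of fpqc sheaves. We call a point $\varphi=(\varphi_n)$ of $M_\infty$ {\em
algebraic} if it comes from $M$. This can be tested on an fpqc cover.

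\begin{lem} \label{gluing}
Let $B$ be a noetherian affine $X$-scheme. If $\varphi\in M_\infty(B)$ is
algebraic at each point of $B$, then it is algebraic.
\end{lem}

\begin{proof}
By noetherian induction we may assume that $\varphi$ is algebraic on all closed
subschemes other than $B$, and by formal \'etaleness that $B$ is reduced. The
homomorphisms at the generic points spread out to a homomorphism $\lambda$ over a
dense open $V\subset B$. It extends all the $\varphi_n$ over $V$, because $T[n]$
is flat and $H$ is separated. Let $I$ be the ideal of $B\setminus V$, and let
$\lambda^{(r)}$ algebraize $\varphi$ modulo $I^r$.

Let $\Gamma\subset T_B\times_XH$ be the schematic closure of the graph of
$\lambda$. It contains the graphs of the $\varphi_n$, hence by density those of
the $\lambda^{(r)}$. For each point $t\in T_B$ outside $T_V$, we thus get
compatible sections of $\Gamma\to T_B$ over the artinian quotients of
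$\cO_{T_B,t}$, and so a section over its completion (\cite{SP}, Tag~0AQH). Now
$\Gamma\to T_B$ is separated and is an isomorphism over the schematically dense
open $T_V$. So it has at most one section over any flat $T_B$-scheme. Hence our
section descends to $\cO_{T_B,t}$, it spreads out to a neighbourhood of $t$, and
these local sections glue. This extends $\lambda$ to $T_B$. The extension is a
homomorphism and restricts to the $\varphi_n$, since this is true over $V$.
\end{proof}

\begin{lem} \label{effective}
Let $B$ be a noetherian local $X$-scheme. If $\varphi\in M_\infty(B)$ is algebraic
at the closed point, then it is algebraic.
\end{lem}

\begin{proof}
By Lemma~\ref{gluing} and \cite{SP}, Tag~054F, we may assume that $B$ is the
spectrum of a complete discrete valuation ring. Let $H'\subset H_B$ be the
schematic closure of the generic fibre. This is a flat, separated group space of
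finite type with affine generic fibre, hence an affine scheme (\cite{An73},
Th.~4.B and Prop.~2.3.1). The $\varphi_n$ factor through $H'$. Over each artinian
quotient $\varphi$ is algebraic, and its algebraization factors through $H'$ by
density. A formal homomorphism from a torus to an affine group is algebraic by
\cite{SGA3}, Exp.~IX, Th.~7.1. The resulting map agrees with $\varphi_n$ over
all artinian quotients, hence over $B$.
\end{proof}

\begin{para}{Construction of an atlas}
Let $\lambda$ be a geometric point of $M$. By Corollary~\ref{etale} there is $n$
such that $M_m\to M_n$ is \'etale at $\lambda_m$ for all multiples $m$ of $n$.
Over the strict henselization of $M_n$ at $\lambda_n$, the universal
homomorphism then extends to a point of $M_\infty$ which induces $\lambda$. It is
algebraic by Lemma~\ref{effective}. Hence there is an affine \'etale
neighbourhood $(V,v)\to(M_n,\lambda_n)$ which lifts to $f:V\to M$ with
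$f(v)=\lambda$. Choose a multiple $m$ of $n$ such that $T[m]\to T$ is generic
for a set controlling $f$. The map $f_m:V\to M_m$ is \'etale at $v$, and after
shrinking $V$ it is \'etale. By Proposition~\ref{key}, $f:V\to M$ is formally
\'etale. By \ref{facts}(a) it is representable and locally of finite
presentation. These maps form an \'etale atlas of $M$. \hfill $\square$
\end{para}

\section{Finiteness of the functor of homomorphisms: proof}

In the setting of \ref{summary}, we now assume that $F$ is algebraic. By
\ref{facts}(a) it is a separated $X$-space, locally of finite presentation, so
$\theta:F\to Y$ is \'etale. We fix a smooth cover $X_0\to X$ with $X_0$ affine,
and splittings of $T$ and $G'$ over $X_0$.

\begin{para}{Charts}
A {\em chart} consists of an affine $X_0$-scheme $V$, a split torus $E$ and a
homomorphism $\tau:E_V\to H_V$ with trivial kernel on all fibres, such that
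$\theta(\tau):V\to Y$ is smooth. An element $\alpha$ of the lattice $\Hom(T,E)$ is
{\em admissible} if $\tau\alpha\in F(V)$. In this case we write $U_\alpha$ for
the image of $\tau\alpha:V\to F$. We call $\alpha$ {\em regular} if moreover
$\theta(\tau\alpha)=\theta(\tau)$. Then $\tau\alpha:V\to F$ is smooth, so
$U_\alpha$ is a quasi-compact open substack.
\end{para}

\begin{lem} \label{charts}
There are finitely many charts such that the $U_\alpha$ with $\alpha$ regular
cover $F$.
\end{lem}

\begin{proof}
Let $(B,E,\tau)$ be one of the triples given by Lemma~\ref{families} over $X_0$.
The open and closed subset of $B$ where $\tau\alpha$ lies in $F$ takes finitely
many values as $\alpha$ varies. Indeed $\pi\tau$ and $u$ are locally constant,
and $(\tau\alpha)_e$ depends only on $\alpha$ modulo $e$. After cutting $B$ into
pieces, each $\tau\alpha$ lies in $F$ everywhere or nowhere. We show by
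induction on $\dim E$ that finitely many charts suffice to cover the images of
all the $\tau\alpha\in F(B)$.

Let $\Phi$ control $\tau$, and let $A$ be the set of $\Phi$-generic $\alpha$ with
$\tau\alpha\in F(B)$. The non-generic $\alpha$ factor through finitely many
proper subtori and are covered by induction. For the same reason we may assume
that $A$ is nonempty and that the images of its elements generate $E$. Choose
$\alpha_0,\dots,\alpha_r\in A$ such that each element of $A$ is an affine
combination of them with integer coefficients. Their product $p:T^{r+1}\to E$ is
surjective.

Consider the algebraic space $P=(F\times_Y\cdots\times_YF)\times_XX_0$, with
$r+1$ factors $F$, and its smooth projection $y:P\to Y$. By
Proposition~\ref{theta}(3), the $r+1$ universal homomorphisms commute, and their
product $\rho:T^{r+1}\to H$ satisfies $\theta(\rho)=y$. By
Lemma~\ref{rigidity}(1), the points where $\ker\rho=\ker p$ form an open
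$P'\subset P$, over which $\rho=\tau'p$ with $\tau':E\to H$ injective on fibres.
We have $\theta(\tau')=y$ by Proposition~\ref{theta}(2). Since
$\theta(\tau\alpha_i)=\theta(\tau)$ for all $i$, the $\tau\alpha_i$ define a
morphism $B\to P'$, along which $\tau'$ pulls back to $\tau$.

Let $V\to P'$ be \'etale, with $V$ affine and with image containing that of $B$.
Then $(V,E,\tau')$ is a chart. The $\tau'\alpha_i$ are the universal points of
$F$, and $F$ is stable under affine combinations. So each $\alpha\in A$ is
admissible, and $U_\alpha$ contains the image of $\tau\alpha$. Those $\alpha\in A$
which are generic for a set controlling $\tau'_V$ are regular. The others factor
through finitely many proper subtori and are again covered by induction.
\end{proof}

\begin{para}{Incidence between charts} \label{incidence}
Fix nonempty charts $(V_i,E_i,\tau_i)$ as in the lemma. Put
$\Lambda_i=\Hom(T,E_i)$ and $\Lambda=\coprod\Lambda_i$. For a geometric point $w$
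of the quasi-compact space $V_i\times_XV_j$, let
\[
L_w=\{(\alpha,\beta)\in\Lambda_i\times\Lambda_j;\
\tau_i\alpha=\tau_j\beta \mbox{ at } w\}.
\]
The two splittings of $T$ at $w$ differ by an automorphism $g_w$ which is locally
constant in $w$. We have $(\alpha,\beta)\in L_w$ if and only if
$(\alpha,\beta g_w)$ factors through the fibre of $E_i\times_HE_j$ at $w$. By
Lemma~\ref{rigidity}(2), the $L_w$ form a {\em finite} set $\cL$. The fibre of
$E_i\times_HE_j$ embeds in both $E_i$ and $E_j$. So each $L\in\cL$ is the graph of
an isomorphism between saturated subgroups of $\Lambda_i$ and $\Lambda_j$. The
set $\cL$ is stable under inversion.

For $\alpha,\beta$ admissible, $U_\alpha$ meets $U_\beta$ if and only if
$(\alpha,\beta)$ belongs to some $L\in\cL$. In particular, for a given $\alpha$
there are at most $|\cL|$ such $\beta$.
\end{para}

\begin{lem} \label{types}
For each $m\ge1$, the open substacks $U_{\alpha_1}\cup\dots\cup U_{\alpha_m}$ with
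$\alpha_1,\dots,\alpha_m$ regular fall into finitely many $Y$-isomorphism classes.
\end{lem}

\begin{proof}
To such a tuple we attach the indices $i_k$ with $\alpha_k\in\Lambda_{i_k}$ and
the sets $\{L\in\cL;\ (\alpha_k,\alpha_l)\in L\}$. These data take finitely many
values, and we claim that they determine the union $U$. Let
$V=\coprod_kV_{i_k}$. The composite of the smooth cover $V\to U$ with $\theta$ is
$\coprod\theta(\tau_{i_k})$, which depends only on the $i_k$. Since $F\to Y$ is
representable and \'etale, $V\times_UV$ is an open subgroupoid of $V\times_YV$. A
point of $V_{i_k}\times_YV_{i_l}$, with image $w$ in $V_{i_k}\times_XV_{i_l}$,
lies in this subgroupoid if and only if $(\alpha_k,\alpha_l)\in L_w$. So the data
determine the subgroupoid, and $U$ is its quotient stack.
\end{proof}

\begin{lem} \label{open-immersion}
If $U\subset F$ is a quasi-compact open, the restriction $U\to F_n$ is an open
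immersion for all sufficiently divisible $n$.
\end{lem}

\begin{proof}
Let $B\to U\times_XX_0$ be a smooth cover with $B$ affine. By
Proposition~\ref{key} applied to the universal homomorphism over $B$, the map
$U\to F_n$ is formally \'etale, hence \'etale, for $n$ sufficiently divisible. By
Lemma~\ref{rigidity}(2), the equalizers of the two universal homomorphisms at the
points of $B\times_XB$ form a finite set of subgroups of $T$. For $n$
sufficiently divisible, none of them other than $T$ contains $T[n]$. Then
$U\to F_n$ is injective on geometric fibres over $X$, so it is an open immersion.
\end{proof}

Item (3) of Theorem~\ref{th-2} follows from Lemma~\ref{charts},
Lemma~\ref{types} with $m=1$, and Lemma~\ref{open-immersion} applied to one
$U_\alpha$ in each class. For item (4) we need a lemma on lattices.

\begin{lem} \label{orbits}
The finite classes of the equivalence relation on $\Lambda$ generated by $\cL$
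have bounded cardinality.
\end{lem}

\begin{proof}
We view the elements of $\cL$ as partially defined maps. Let $N$ be a saturated
subgroup of some $\Lambda_i$. We show by induction on its rank that the finite
classes meeting $N$ have bounded cardinality. We may assume that the elements of
$N$ with finite class generate a subgroup of finite index. Let $\Gamma$ be the
set of restrictions to $N$ of those composites of elements of $\cL$ which are
defined on all of $N$, the identity included. An element of $\Gamma$ is
determined by its values on finitely many elements with finite class. Hence
$\Gamma$ is finite.

For $\gamma\in\Gamma$ and $L\in\cL$, the domain of $L\gamma$ is empty, or equal to
$N$, or a saturated subgroup of smaller rank. If $v\in N$ lies in none of these
finitely many smaller subgroups, then $\Gamma v$ is stable under $\cL$, and the
class of $v$ has at most $|\Gamma|$ elements. The induction hypothesis applies
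to the smaller subgroups.
\end{proof}

\begin{para}{Conclusion of the proof}
Assume that $X$ is noetherian. Then so are the $V_i$, and we may take them
connected. Since $F$ is open and closed in $\Hom(T,H)$, an element
$\alpha\in\Lambda_i$ is admissible as soon as $\tau_i\alpha$ meets $F$.

Let $Z$ be an irreducible component of $F$. The opens $U_\alpha$ with $\alpha$
regular which meet $Z$ meet each other, so there are at most $|\cL|$ of them.
Their union is noetherian and has $Z$ as one of its finitely many irreducible
components. By Lemma~\ref{types}, this proves the first half of (4).

An element equivalent to an admissible element is admissible. For each class
$\Omega$ of admissible elements put $U_\Omega=\bigcup_{\alpha\in\Omega}U_\alpha$.
By \ref{incidence} these sets are connected and form a partition of $F$. Each
point of $U_\Omega$ lies in some $U_\beta$ with $\beta$ regular, and then
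$\beta\in\Omega$. So $U_\Omega$ is the union of the $U_\beta$ with
$\beta\in\Omega$ regular. It is therefore open, and it is a connected component.
If it is quasi-compact, finitely many $U_\beta$ cover it, and $\Omega$ is finite by
\ref{incidence}. Then $|\Omega|$ is bounded by Lemma~\ref{orbits}, and
Lemma~\ref{types} gives the second half of (4). This completes the proof of
Theorems~\ref{th-1} and~\ref{th-2}. \hfill $\square$
\end{para}

\begin{para}{Proof of Corollary~\ref{cor-smooth}}
The stack $X^G$ is algebraic. It is smooth over $S$ by the argument of
\cite{Ro22}, Th.~4.3.6, which we recall since it does not need the diagonal to be
affine. Consider a fixed point with underlying object $x$, and a square-zero
extension with ideal $J$. The object $x$ lifts. Its lifts and their automorphisms
are governed, compatibly with flat base change, by the $G$-modules
$N^i=\Ext^i(Lx^*\LL_{X/S},J)$ for $i=0,-1$. The obstructions to an equivariant
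lift lie in $H^1(G,N^0)$ and $H^2(G,N^{-1})$, which vanish.

Hence $X^G$ is normal, its connected components are irreducible, and
Theorem~\ref{th-1}(4) applies. If the diagonal is affine then so is $K$. Locally
on $X$, split $G$ and choose finitely many generators of $\cO(K)$. The
homomorphisms $G\to K$ under which these generators pull back to the span of a
given finite set of characters form an affine scheme. A quasi-compact component
is closed in one of these schemes, hence is affine. \hfill $\square$
\end{para}

\begin{para}{Proof of Corollary~\ref{cor-qc}}
By Lemma~\ref{open-immersion}, (a) implies (b). Suppose that the stabilizer of a
geometric point $(x,f)$ contains a subgroup $\gamma:\GG_m\hookrightarrow\Aut(x)$,
and let $\chi$ be a character of $G$ of infinite order. Then
$f\cdot(\gamma\circ\chi^n)$ is a section of $K_x\to G$ which differs from $f$ and
agrees with it on $G[n]$. So (b) implies (c). Finally, if a chart has two distinct
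admissible elements $\alpha,\beta$, then $\tau\circ(\alpha-\beta)$ is a nontrivial
homomorphism $T\to\ker\pi$ which commutes with $\tau\alpha$ and with the given
section over $G[e]$. This contradicts (c). So under (c), finitely many $U_\alpha$
cover $X^G$, and (a) holds. \hfill $\square$
\end{para}

\section{Sharpness of the results} \label{sec:examples}

\begin{para}{Infinitely many classes of connected components} \label{example}
We modify Grothendieck's non-isotrivial torus (\cite{SGA3}, Exp.~X, 1.6). Let $C$
be the affine nodal cubic over an algebraically closed field $k$. Let
$\tilde C\to C$ be the $\ZZ$-torsor given by an infinite chain of affine lines
$C_j$, $j\in\ZZ$. Twisting $\GG_m^3$ by this torsor, with monodromy
$(a,b,c)\mapsto(a+b,b,c)$ on cocharacters, gives a torus $Q$ over $C$. It is
split over the smooth locus. Choose a smooth point $p$ and put
\[
\Sigma=(C\times\{0\})\cup(\{p\}\times\bA^2)\subset C\times\bA^2.
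\]
Let $Q$ act trivially on the curve, and on the plane by the characters $a$ and
$a-c$. The stack $X=[\Sigma/Q]$ is of finite type over $k$ with affine diagonal.
Let $G=\GG_m$ act trivially on it.

The scheme $F=X^G\times_X\Sigma$ parametrizes a point of $\Sigma$ together with a
cocharacter of $Q$ fixing it. For $c\ge1$, the cocharacters $(j,1,c)$ with
$j\in\ZZ$ give a connected component of $F$. It consists of the chain $\tilde C$
and two lines, attached at the points $p_0\in C_0$ and $p_c\in C_c$ above $p$. The
incidence graph of its irreducible components is an infinite path with two
pendant vertices, attached at distance $c$. As $Q$ is smooth with connected
fibres, the corresponding component of $X^G$ has the same graph. These components
are not quasi-compact, and they are pairwise non-homeomorphic.
\end{para}

\begin{para}{The space $Y$ cannot be taken separated}
In the same example, suppose that $F$ is \'etale over a separated $\Sigma$-space
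$Y_\Sigma$ of finite type. Restrict to one of the chains above to get
$g:\tilde C\to Y_\Sigma$, and let $s$ be the shift of $\tilde C$. Over
$C\setminus\{p\}$ the scheme $F$ is \'etale over $\Sigma$, so $g$ lands in the
\'etale locus of $Y_\Sigma\to\Sigma$. The fibre of this locus over the generic
point of $C$ is finite. Hence $g=gs^m$ at the generic point of some $C_j$, for
some $m\ge1$. The equalizer of $g$ and $gs^m$ is closed, and it is open over
$C\setminus\{p\}$. So it propagates through the nodes and contains all points of
$\tilde C$. Then $g(p_0)=g(p_{lm})$ for all $l$. This is impossible, because $F$ is
singular at $p_0$ and smooth at $p_{lm}$ for $lm>c$.
\end{para}

\begin{para}{Failure for reductive groups}
Let $G=\SL_2$ act trivially on $X=B\SL_2$ over $\ZZ$. The fibre of $X^G$ over the
trivial torsor is the scheme $\Hom(\SL_2,\SL_2)$, which is locally of finite type
(\cite{SGA3}, Exp.~XXIV, 7.2.3). If Theorem~\ref{th-1}(1) held, this scheme would
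be flat over some $\ZZ[1/N]$, by generic flatness for $Y$. For a prime
$p\nmid N$, the Frobenius endomorphism would then lift to a discrete valuation
ring of characteristic $0$. But in characteristic $0$ the group $\SL_2$ has no
two-dimensional representation with weights $\pm p$.
\end{para}

\begin{thebibliography}{BHIK25}

\bibitem[AHR19]{AHR19} J. Alper, J. Hall, D. Rydh, {\em The \'etale local
structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[An73]{An73} S. Anantharaman, {\em Sch\'emas en groupes, espaces
homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc.
Math. France 33 (1973), 5--79.

\bibitem[BHIK25]{BHIK25} C. Bu, D. Halpern-Leistner, A. Ib\'a\~nez N\'u\~nez,
T. Kinjo, {\em Intrinsic Donaldson--Thomas theory. I. Component lattices of
stacks}, arXiv:2502.13892.

\bibitem[Co23]{Co23} S. Cotner, {\em Hom schemes for algebraic groups},
arXiv:2309.16458.

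\bibitem[HL14]{HL14} D. Halpern-Leistner, {\em On the structure of instability in
moduli theory}, arXiv:1411.0627.

\bibitem[HLP14]{HLP14} D. Halpern-Leistner, A. Preygel, {\em Mapping stacks and
categorical notions of properness}, arXiv:1402.3204.

\bibitem[Il71]{Il71} L. Illusie, {\em Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Ro21]{Ro21} M. Romagny, {\em Fixed point stacks under groups of
multiplicative type}, arXiv:2101.02450.

\bibitem[Ro22]{Ro22} M. Romagny, {\em Algebraicity and smoothness of fixed point
stacks}, arXiv:2205.11114.

\bibitem[Ry11]{Ry11} D. Rydh, {\em Representability of Hilbert schemes and Hilbert
stacks of points}, Comm. Algebra 39 (2011), 2632--2646.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, {\em Sch\'emas en groupes
I--III}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[SP]{SP} The Stacks Project Authors, {\em The Stacks Project},
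\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
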